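# The filtered chain homotopy type of the Morse and Novikov complexes of a family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchings showed that the Morse complex of a family recovers the Leray–Serre spectral sequence. He conjectured that it recovers the filtered chain homotopy type of the singular chains of the total space, and that his two constructions of it have the same filtered chain homotopy type. We prove both conjectures for every admissible family of functions and a generic connection. We also prove them with arbitrary local coefficients on the total space, and for families of closed one-forms. Some genericity is necessary, already for Hutchings's theorem. Finally, we show that the filtered chain homotopy type is strictly finer than the spectral sequence and its abutment, even when all coefficient groups are used.

## 1. Introduction

### 1.1 Setting

Let $\pi:Z\to B$ be a smooth fibre bundle with closed fibres over a manifold without boundary, and let $\nabla$ be a connection. We treat two cases together.

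**(M)** We are given a smooth function $f$ on $Z$ and put $\omega_b=df_b$. The coefficient system $\mathcal L$ is any local system on $Z$ of modules over a ring $k$. Hutchings [H] takes $\mathcal L=\mathbb Z$.

**(N)** The fibres are connected, and $\omega_b$ is a smooth family of closed one-forms with locally constant cohomology class. We are given a family of reference points $R=\{r_b,\chi_\gamma\}$ as in [H, §9.2]. We define $\mathcal L=\mathcal N_R$ as follows. Its stalk at $z\in Z_b$ is the Novikov completion of the free abelian group on $H_1(Z_b,z,r_b)/\ker\omega_b$. Transport along a path $u$ is $\eta\mapsto\eta+\chi_{\pi u}-[u]$. The axioms for $R$ make this a local system. The ring $k$ is the ring of global sections of the local system of Novikov rings.

In both cases the family is assumed *admissible*: $\omega_b$ is Morse off a codimension one subvariety of $B$.

Put $I=[-1,1]$. Let $\sigma:I^i\to B$ be a smooth cube, and let $g$ be a fibrewise metric on $Z_\sigma=\sigma^*Z$. Let $\xi$ be the fibrewise dual of $-\omega$. Let $V$ be $\xi$ plus the horizontal lift of
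$$W=\sum_j u_j(1-u_j^2)\,\partial_j .$$
The pair $x=(\sigma,g)$ is *admissible* if $\omega$ is Morse over the centre of every face and the stable and unstable manifolds of $V$ are transverse. Admissible pairs form a cubical set $X$. Let $M(x)$ be the Morse or Novikov complex of $V$ with coefficients in $\mathcal L$, filtered by dimension of faces. Let $M_x\subset M(x)$ be spanned by the zeros over the centre of the cube.

We compare three filtered complexes.

* The family complex is $\mathfrak C=\bigoplus_{x\text{ nondegenerate}}M_x$, filtered by $\dim x$. Its differential counts flow lines of $V$ [H, §§3.3, 9.3].
* For $B$ closed, the complex $\mathscr C$ of [H, §§6.1, 9.3] counts flow lines of a Morse–Smale field $\mathscr V$ on $Z$. Here $\mathscr V$ is $\xi$ plus the horizontal lift of the negative gradient $\mathscr W$ of a Morse–Smale pair $(f^B,g^B)$. The filtration is by the index in $B$.
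* $C(Z)$ is the normalized cubical singular complex with coefficients in $\mathcal L$. It has the Serre filtration: $F_i$ is spanned by the cubes whose projection to $B$ depends on at most $i$ coordinates.

Following [H, Def. 1.7], a filtered chain map is a *filtered equivalence* if it has a filtered inverse up to chain homotopies that raise filtration by at most one.

### 1.2 Previous results

In case (M) over $\mathbb Z$, Hutchings constructed filtered chain maps $\mathfrak C\to C(Z)$ and $\overline\Xi:\mathfrak C'\to\mathscr C$, where $\mathfrak C'\subset\mathfrak C$ is a subcomplex of transverse cubes. His comparison theorems say that they induce isomorphisms on spectral sequences from $E^2$ on, and on homology [H, Thm. 5.1, Props. 6.1 and 6.5]. In [H, §8.3] he conjectured that both maps are filtered equivalences. He gave no topological description of the complex in case (N).

Related later work includes the following.

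* Oancea [O] gave a Morse-theoretic construction of the Leray–Serre spectral sequence.
* Barraud–Damian–Humilière–Oancea [BDHO, Thm. 7.2.1], extending [BC, Ch], proved a spectral sequence comparison for the Morse complex of the base with coefficients in the singular chains of the fibre. See also [CR].
* Riegel [R] proved a Novikov version of their quasi-isomorphism, with the one-form on the base.
* Choa–Hu–Lau–Li [CHLL, Prop. 4.24] extended Hutchings's comparison to certain noncompact fibres.

To my knowledge both conjectures have remained open.

They do not follow formally from an isomorphism on $E^2$. Filter the complex $\mathbb Z\xrightarrow{2}\mathbb Z$ first with its generators in filtrations $1,0$, and then with both in filtration $0$. The identity from the first to the second is an isomorphism on $E^2$, but every filtered chain map in the other direction is zero.

### 1.3 Results

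Hutchings's arguments use [H, Prop. 3.4], which says that a cube can be made admissible by choosing the metric generically. That proposition fails for some families (Proposition D below), so a hypothesis is needed.

Call the family **regular** if either the conclusion of [H, Prop. 3.4] holds for it, or each component of $B$ contains a point $b$ such that $\omega_b$ is Morse and each zero $p$ of $\omega_b$ satisfies one of the following.

* **(R1)** Parallel transport along some path takes $p$ to a point where $\omega\ne0$.
* **(R2)** Parallel transport along every path takes $p$ to a zero of $\omega$ and preserves the Hessian.

Constant families with the trivial connection satisfy (R2), as do all families with zero-dimensional base or fibre. Condition (R1) holds whenever the local section of zeros through $p$ has nonzero covariant derivative at $b$. Thus *every admissible $\omega$ is regular for an open dense set of connections.*

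A **comparison map** is a filtered chain map $\Theta:\mathfrak C\to C(Z)$ induced by filtered chain maps $\theta_x:M(x)\to C(Z_\sigma)$, $x\in X$, that commute with face inclusions and are homotopy equivalences when $\dim x=0$. Here $C(Z_\sigma)$ has the Serre filtration over the cube. Hutchings's map [H, (5.1)] is a comparison map: in his notation $\theta_x(p)=e_*d_p$.

**Theorem A.** *In cases (M) and (N) there is a comparison map $\Psi$, canonical up to filtration-preserving homotopy. If the family is regular, every comparison map is a filtered equivalence.*

The map $\Psi$ comes from a cube-by-cube equivalence that needs no regularity (Proposition 7).

**Theorem B.** *Let the family be regular, $B$ closed and $\mathscr V$ Morse–Smale. In cases (M) and (N), $\mathfrak C$ and $\mathscr C$ are filtered equivalent. Hutchings's map $\overline\Xi$ is a filtered equivalence for every transverse choice of its auxiliary data.*

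**Corollary.** *For regular families:*

1. *Family Novikov homology is $H_*(Z;\mathcal N_R)$, and its spectral sequence is the Leray–Serre spectral sequence with coefficients in $\mathcal N_R$.*
2. *The filtered chain homotopy type of the integral family Morse complex depends only on the fibre homotopy type of $Z\to B$.*

Both parts follow from Theorem A; for the second, note that fibrewise maps and homotopies preserve the Serre filtration.

The next result shows that Theorem A gives strictly more than the spectral sequence comparison.

**Theorem C.** *There are smooth bundles $Z,Z'$ over $S^1$, with the same closed fibre, such that:*

1. *for every abelian group $A$, their Leray–Serre spectral sequences with coefficients in $A$ are isomorphic from $E^2$ on, compatibly with an isomorphism of filtered abutments and naturally in $A$;*
2. *there is no filtered quasi-isomorphism $C(Z;\mathbb Z)\to C(Z';\mathbb Z)$.*

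*In particular, regular families of functions on $Z$ and $Z'$ have different filtered chain homotopy types.*

**Proposition D.** *On $S^1\times S^1\to S^1$ with the trivial connection, the family $f_b(\vartheta)=\cos b\cos\vartheta$ is admissible, and $H_0(\mathfrak C)$ has rank at least two. For this family [H, Prop. 3.4], [H, Thm. 5.1] and both conjectures fail.*

We use the standard Fredholm theory, compactness and gluing for finite-dimensional Morse and Novikov flows, as in [H], and the sign conventions of [H]. We do not use [H, Thm. 5.1].

## 2. A criterion for filtered equivalence

The method is to use the $E^1$ page without taking homology in the fibre direction.

Let $\mathcal K$ be the additive category of complexes of $k$-modules and homotopy classes of chain maps. All our filtered complexes are *split*: as graded modules, $C=\bigoplus_{i\ge0}C^{(i)}$ with $F_iC=\bigoplus_{l\le i}C^{(l)}$. Write $\delta=\delta_0+\delta_1+\cdots$, where $\delta_l$ lowers $i$ by $l$.

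Let $\mathbb E_i(C)$ be $C^{(i)}$, shifted down by $i$, with differential $(-1)^i\delta_0$. Since $\delta^2=0$, the map $\delta_1:\mathbb E_i\to\mathbb E_{i-1}$ is a chain map and $\delta_1^2$ is null-homotopic. So $\mathbb E(C)$ is a chain complex *of objects of $\mathcal K$*. The leading term of a filtered chain map $\phi$ defines a chain map $\mathbb E(\phi)$.

**Lemma 1.** *If $\mathbb E(\phi)$ is a homotopy equivalence of complexes over $\mathcal K$, then $\phi:C\to D$ is a filtered equivalence.*

This is a version of Bondarko's conservativity of weight complexes [Bo, Thm. 3.3.1]. We give a direct proof.

*Proof.* Let $Q=D\oplus sC$ be the mapping cone, with $\delta(d,sc)=(\delta d+\phi c,-s\delta c)$. Filter it by $Q^{(i)}=D^{(i)}\oplus sC^{(i-1)}$. Then $\mathbb E(Q)$ is the cone of $\mathbb E(\phi)$, so it is contractible.

Representing a contraction by maps, we obtain degree one maps $a:Q^{(i)}\to Q^{(i+1)}$ and $b:Q^{(i)}\to Q^{(i)}$ with
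$$\delta_0a+a\delta_0=0,\qquad \delta_1a+a\delta_1+\delta_0b+b\delta_0=1 .$$
Hence the chain map $u=\delta(a+b)+(a+b)\delta$ equals $1+n$, where $n$ lowers filtration. The series $u^{-1}=\sum(-n)^l$ is finite on each element. Therefore $h=(a+b)u^{-1}$ satisfies $\delta h+h\delta=1$ and raises filtration by at most one.

Write $h(d,sc)=(Kd+Lc,\ s(\phi'd-K'c))$. Then $\phi'$ preserves filtration, and $K,K'$ raise it by at most one. The equation $\delta h+h\delta=1$ gives
$$\delta\phi'=\phi'\delta,\qquad 1-\phi\phi'=\delta K+K\delta,\qquad 1-\phi'\phi=\delta K'+K'\delta .\qquad\square$$

## 3. Computing $\mathbb E$

A *cubical operator* $I^n\to I^i$ is a composite of face inclusions and coordinate projections. Let $\epsilon_j:I^i\to I^i$ be the operator that sets the $j$th coordinate to $1$.

Let $\mathcal A$ be a local system on a space $Q$, with values in an additive category with direct sums. Let $Y$ be a cubical set mapping to the singular cubes of $Q$. The normalized complex $C(Y;\mathcal A)$ is defined as usual: in degree $i$ it is the sum, over nondegenerate $i$-cubes, of the value of $\mathcal A$ at the centre. Our main example is the $\mathcal K$-valued local system on $B$ given by
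$$\mathcal H_b=C(Z_b;\mathcal L).$$

Say that $Y$ **fills** $Q$ if the following holds for all $i\ge0$. Given compatible cubes of $Y$ on the facets of $I^i$, and a continuous extension $I^i\to Q$ of their underlying maps, there is a cube of $Y$ with this boundary whose underlying map is homotopic rel boundary to that extension.

**Lemma 2.** *If $Y$ fills $Q$, then $C(Y;\mathcal A)\to C(Q;\mathcal A)$ is a homotopy equivalence.*

*Proof.* By induction on dimension, choose for each singular cube $\sigma$ a cube $r(\sigma)\in Y$ and a homotopy $h_\sigma$ from $\sigma$ to the underlying map of $r(\sigma)$. Do this compatibly with faces, and define it on degenerate cubes by degeneration.

A second such induction gives, for $y\in Y$ with underlying map $\sigma_y$, a cube $k_y\in Y$ joining $y$ to $r(\sigma_y)$. Its underlying map is homotopic to $h_{\sigma_y}$, relative to the two ends and compatibly with faces. With parallel transport, $r$, $h$ and $k$ give an inverse and the two chain homotopies. $\square$

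For a singular cube $\sigma:I^i\to B$, let $S(\sigma)\subset C(Z_\sigma)$ be spanned by the cubes whose projection to $I^i$ is a cubical operator. Let $S_\sigma$ be spanned by those for which this operator is onto. Every operator is uniquely a projection followed by a face inclusion. Every singular cube of $B$ is uniquely a degeneration of a nondegenerate one. Hence
$$S(\sigma)=\bigoplus_{\text{faces }\alpha}S_{\sigma\alpha},\qquad C(Z)=\bigoplus_{\sigma\text{ nondegenerate}}S_\sigma ,$$
and the second decomposition splits the Serre filtration.

The next lemma is a form of Serre's computation of $E^0$ [Se].

**Lemma 3.** *(a) The inclusion $S(\sigma)\subset C(Z_\sigma)$ is a homotopy equivalence. (b) $\mathbb E(C(Z))\cong C(B;\mathcal H)$, naturally under pullback of bundles.*

*Proof.* Trivialize $Z_\sigma=I^i\times F$, where $F=Z_{\sigma(0)}$, and consider the cross product
$$\times:C^{\rm cell}(I^i)\otimes C(F)\to S(\sigma).$$
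First take integer coefficients, and regard both sides as functors of the space $F$. In each degree they are retracts of sums of the functors $\mathbb Z[\operatorname{Map}(I^n,F)]$. Indeed, the degenerate cubes are split off by products of the idempotents $1-\epsilon_j$.

Both sides have the homology of a point when $F=I^n$. For the right side, a contraction $c$ of $F$ gives the chain homotopy $(\alpha,\tau)\mapsto\big((t,v)\mapsto(\alpha(v),c_t\tau(v))\big)$ onto $C^{\rm cell}(I^i)$. By acyclic models [EM], $\times$ is a natural homotopy equivalence. Applying this to the universal covers of the components of $F$ gives the same conclusion with coefficients in $\mathcal L$. The cross product into $C(I^i\times F)$ is also an equivalence, which proves (a).

The map $\times$ respects faces and is an equivalence over each closed face. By induction on faces and the five lemma in $\mathcal K$, it is an equivalence on the top quotient $S_\sigma$.

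Two trivializations that are the identity over the centre are homotopic through such trivializations, so they give homotopic maps to $S_\sigma$. Restricting a trivialization to a facet identifies $F$ with the fibre over the centre of that facet by the transport of $\mathcal H$. The boundary formula for $\times$ now identifies $\delta_1$ with the differential of $C(B;\mathcal H)$. Chains over degenerate cubes drop in filtration, which matches the normalization. $\square$

Next we recall the theory for one fibre $F$ with a Morse–Smale pair $(\omega,g)$ and complex $CM(\omega,g)$. Call a smooth cube *transverse* if it and all its faces are transverse to all stable manifolds. Transverse cubes fill $F$, by smoothing and Thom transversality. So counting intersections with stable manifolds defines a morphism $\Xi:C(F)\to CM(\omega,g)$ in $\mathcal K$.

**Lemma 4 (classical).** *In $\mathcal K$, continuation maps are isomorphisms, they commute with $\Xi$, and $\Xi$ is an isomorphism.*

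*Proof.* For the first statement see [H, §§2.2, 9.1]. The homotopy for the second counts half-trajectories of the continuation equation that start on the given cube at a variable time; see [H, §2.3].

In case (M), $\Xi$ is a quasi-isomorphism with coefficients in $\mathbb Z[\pi_1F]$ [H, §2.3]. It is therefore a homotopy equivalence of free $\mathbb Z[\pi_1F]$-complexes, and remains one with any coefficients.

In case (N), it suffices to treat one pair in the given cohomology class. We use Latour's trick [L]. Take a Morse–Smale gradient $\xi=-\operatorname{grad}h$, and a closed form $\alpha$ in the class that vanishes near the critical points of $h$. For large $T$, the form $\omega'=\alpha+T\,dh$ is negative on $\xi$ away from these points. So $\xi$ is dual to $-\omega'$ for some metric, and we are back in case (M). $\square$

In $\mathfrak C$, $M(x)$ and $\mathscr C$, the term $\delta_0$ is $(-1)^i$ times the fibrewise differential. The term $\delta_1$ is the signed sum of the continuation maps along the rigid flow lines in the base [H, Ex. 3.8, §6.1]. So Lemma 4 gives
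$$\mathbb E(\mathfrak C)\cong C(X;\mathcal H),\qquad \mathbb E(M(x))\cong C^{\rm cell}(I^i;\sigma^*\mathcal H),\qquad \mathbb E(\mathscr C)\cong CM(f^B,g^B;\mathcal H).\tag{1}$$

## 4. Regularity

When $B$ is closed and $\mathscr W$ is given, let $X'\subset X$ consist of the pairs whose cube $\sigma$ is transverse for $\mathscr W$. These pairs span $\mathfrak C'$.

**Lemma 5.** *For a regular family, $X$ and $X'$ fill $B$.*

*Proof.* The case $i=0$ is clear. For $i>0$, the boundary data extend to a smooth pair $(\sigma,g)$ with $\sigma$ in the prescribed homotopy class. If the conclusion of [H, Prop. 3.4] holds, perturb $\sigma$ in the interior so that its centre is Morse and, for $X'$, so that it is transverse. Then apply that proposition.

Otherwise take $b$ as in the definition of regularity. By concatenating paths and their reverses, choose a smooth path $\gamma:[0,1]\to B$ from $b$ along which every (R1) zero is at some time transported off the zero set. Homotope $\sigma$ rel boundary so that
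$$\sigma(u)=\gamma(4|u|^2)\quad\text{for }|u|\le\tfrac12 .$$
Along every nonconstant $W$-trajectory from the centre, $|u|$ increases through $\frac12$. So along each such trajectory, each (R1) zero is transported off the zero set.

By compactness this property survives a $C^1$-small perturbation of $\sigma$. The (R2) zeros remain (R2) zeros over the new centre. For $X'$ we may thus also assume that $\sigma$ is transverse.

We now apply the Sard–Smale argument of [H, §10] to metrics extending the boundary data. Only flow lines starting over the centre need attention. The linearized equation is triangular. Its base part is onto because $W$ is Morse–Smale. It remains to show that the vertical part $D$, together with variations of the metric, is onto.

*Suppose $\xi\ne0$ somewhere on the flow line.* On an interval where $\xi\neq0$, variations of the metric give arbitrary vertical perturbations. An element of the cokernel therefore vanishes on this interval. It solves the linear ODE $D^*\eta=0$, so it vanishes identically.

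*Suppose $\xi=0$ along the whole flow line.* Then the flow line is the parallel transport of a zero $p$, and by our choice of $\sigma$ this zero satisfies (R2). In the parallel trivialization, $Dv=v'+g_s^{-1}Hv$ with a constant nondegenerate Hessian $H$. This operator has index zero. If $Dv=0$, then
$$\frac d{ds}H(v,v)=-2|Hv|^2 ,$$
while $H(v,v)\to0$ at both ends. Hence $v=0$, and $D$ is invertible.

So a generic extension of the metric is admissible. $\square$

Flow lines of the second kind are the ones missed in the proof of [H, Prop. 3.4]. Their analogues for ordinary continuation maps are familiar; see [Sc].

*Proof of Proposition D.* The function $f_b$ is Morse exactly when $\cos b\ne0$. The points $\vartheta=0,\pi$ are always critical, and they exchange indices when $\cos b$ changes sign.

Suppose $\cos b$ has opposite signs at the centre of an $i$-cube and at the centre of one of its facets. For every metric there is then a horizontal flow line from the fibre minimum over the first centre to the fibre maximum over the second. Both zeros have total index $i$, so transversality fails. This contradicts [H, Prop. 3.4] already for $i=1$.

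Thus $\cos b$ has the same sign at all face centres of an admissible cube, and $\mathfrak C=\mathfrak C^+\oplus\mathfrak C^-$ according to this sign. Summing coefficients in degree zero maps each $H_0(\mathfrak C^\pm)$ onto $\mathbb Z$. But $H_0(Z)=\mathbb Z$.

For $\mathscr C$, choose $f^B$ with two critical points, both in $\{\cos b>0\}$. The field $\mathscr V$ has two saddles. The unstable manifold of one lies in $\{\vartheta=\pi\}$, and that of the other lies in a fibre. There is no saddle connection, so $\mathscr V$ is Morse–Smale. It has only one sink, so $H_0(\mathscr C)$ is cyclic. $\square$

## 5. The canonical comparison map

### 5.1 Cellular systems

A *system* $A$ assigns a complex $A(x)$ to every $x\in X$, degenerate or not. It also assigns, functorially, a chain map $\alpha_*:A(x\alpha)\to A(x)$ to every cubical operator $\alpha$.

If $x$ is independent of the $j$th coordinate, then $x\epsilon_j=x$, and $\epsilon_{j*}$ is an idempotent of $A(x)$. These idempotents commute. Let $\Pi_x=\prod(1-\epsilon_{j*})$, the product being over all such $j$. Its image $NA(x)$ is a direct summand of the complex $A(x)$.

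A system $P$ is *cellular* if there are graded submodules $P_x\subset P(x)$ such that the face inclusions, including the identity, give isomorphisms $\bigoplus_\alpha P_{x\alpha}\cong P(x)$. Each $\epsilon_j$ factors through a proper face. So replacing $P_x$ by $\Pi_xP_x$ is a unitriangular change, and we may assume $P_x\subset NP(x)$.

Natural maps of graded modules $P\to A$ then correspond to arbitrary families of maps $P_x\to NA(x)$. Indeed, such a family extends uniquely so as to commute with faces. A noninjective operator $\beta$ satisfies $\beta=\beta\epsilon_j$ for some $j$, so it kills both $NP(x\beta)$ and $NA(x\beta)$. For the same reason, $\operatorname{colim}P=\bigoplus_{x\text{ nondegenerate}}P_x$.

**Lemma 6.** *Let $P$ be cellular, and let $A\to A'$ be a natural chain map that is a homotopy equivalence at every $x$. Then it induces a bijection on natural homotopy classes of natural chain maps out of $P$.*

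*Proof.* By passing to the cone, it suffices to show that if every $A(x)$ is contractible, then every natural chain map $\phi:P\to A$, of any degree, is naturally null-homotopic.

Suppose $\phi$ vanishes on $P(y)$ for $\dim y<i$. For $\dim x=i$, it induces a chain map $P_x\to NA(x)$, where $P_x$ carries the differential of $P(x)$ modulo proper faces. This map has a null-homotopy $h_x$, because $NA(x)$ is contractible.

Let $h$ be the natural map given by these $h_x$, and by zero on $P_y$ for $\dim y\ne i$. Subtracting its boundary makes $\phi$ vanish on $P(y)$ for $\dim y\le i$. Iterate. The sum of the resulting homotopies is finite on each $P(y)$. $\square$

The system $S:x\mapsto S(\sigma)$ is cellular. So is $M$, with the following structure. Faces act by inclusion. For a coordinate projection $s$, the vector field of $xs$ is a product, so $M(xs)=C^{\rm cell}(I)\otimes M(x)$, and $s_*$ is given by the augmentation of $C^{\rm cell}(I)$. Then $\operatorname{colim}M=\mathfrak C$.

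### 5.2 The cube-by-cube equivalence

**Proposition 7.** *For every admissible family there is a natural chain map $\psi:M\to S$, canonical up to natural homotopy. It has a natural inverse up to natural homotopies.*

*Proof.* We construct, without choices, natural chain maps
$$M(x)\xleftarrow{\ \Xi\ }T(x)\longrightarrow C(Z_\sigma)\longleftarrow S(\sigma)\tag{2}$$
that are homotopy equivalences for each $x$. Lemma 6 then gives bijections on natural homotopy classes of maps out of $M$. They carry the identity of $M$ to the class of a map $\psi:M\to S$, which is an equivalence at each $x$. Since $M$ and $S$ are both cellular, Lemma 6 also provides its inverse.

*Removing the corners.* Let $J=(-\pi,\pi)$. Let $\widehat Z_x$ be the pullback of $Z_\sigma$ under the map $J^i\to I^i$ given by $u_j=\sin t_j$. This is a manifold without boundary. Cubical operators lift to the spaces $J^i$, with faces inserting $\pm\pi/2$.

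The field $W$ lifts to $\sum\sin t_j\cos t_j\,\partial_j$, so $V$ lifts to a field $\widehat V$. In each coordinate of $J^i$, the point $0$ is repelling, the points $\pm\pi/2$ are attracting, and there are no other zeros. Forward orbits of compact sets are therefore relatively compact. All unstable manifolds lie over $[-\pi/2,\pi/2]^i$, whose open faces map diffeomorphically to those of $I^i$. Thus $\widehat V$ and $V$ have the same zeros and connecting flow lines.

Each stable manifold of $\widehat V$ submerses onto a stable manifold in $J^i$. This holds at the zero because the linearization is triangular, and everywhere by flow invariance. So stable manifolds are transverse to the faces. Transversality to an unstable manifold can then be checked in the open face containing it. Hence $\widehat V$ is Morse–Smale, and its complex is $M(x)$.

*The system $T$.* Let $T(x)\subset C(\widehat Z_x)$ be spanned by the smooth cubes that are transverse for $\widehat V$. Counting intersections with stable manifolds gives the usual chain map $\Xi:T(x)\to M(x)$. Compactness, and convergence in case (N), follow from the energy bound in the proof of [H, Prop. 3.9].

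Face inclusions preserve transversality and these counts, because stable manifolds are transverse to faces.

For a coordinate projection, $\widehat Z_{xs}=J\times\widehat Z_x$. Its stable manifolds are the products of those of $\widehat Z_x$ with $(-\pi,0)$, $\{0\}$ and $(0,\pi)$. A transverse $n$-cube therefore projects to a transverse cube. If $q$ has index $n$, the cube misses $\{0\}\times W^s(q)$. So the count for its projection is the sum of the other two counts, in agreement with $s_*$.

Thus $T$ is a system and $\Xi$ is natural.

*The maps are equivalences.* Transverse cubes fill $\widehat Z_x$, and $\widehat Z_x\to Z_\sigma$ is a homotopy equivalence. This handles the middle arrow of (2). The right arrow is Lemma 3(a).

Let $x'$ be the facet $u_1=1$ of $x$. Filter $M(x)/M(x')$ by the dimension of the faces $\alpha$ of $I^{i-1}$. Up to shift and sign, the graded pieces are sums of cones of continuation maps from the centre of $I\times\alpha$ to the centre of $\{-1\}\times\alpha$. They are contractible by Lemma 4. So $M(x')\to M(x)$ is an equivalence.

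By iteration, $M(v)\to M(x)$ is an equivalence for the vertex $v=(1,\dots,1)$. So is $T(v)\to T(x)$, by the middle arrow. Since $\Xi$ is an equivalence at $v$ by Lemma 4, it is one at $x$. $\square$

Define $\Psi$ to be the composite
$$\mathfrak C=\operatorname{colim}M\xrightarrow{\ \psi\ }\operatorname{colim}S\longrightarrow C(Z).$$
Since $S(\sigma)$ lies in Serre filtration $\dim\sigma$, both $\psi$ and all natural homotopies preserve filtration. So $\Psi$ is a comparison map, canonical up to filtration-preserving homotopy.

## 6. Proofs of the conjectures

### Proof of Theorem A

It remains to show that, for a regular family, any comparison map $\Theta$ is a filtered equivalence. By (1) and Lemma 3(b), the $\theta_x$ induce chain maps over $\mathcal K$,
$$t_x:C^{\rm cell}(I^i;\sigma^*\mathcal H)\to C(I^i;\sigma^*\mathcal H),$$
compatible with faces. The coefficient system is constant on $I^i$, so the augmented complex $C(I^i;\sigma^*\mathcal H)\to\mathcal H_{\sigma(0)}$ is contractible.

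For a vertex $v$, the map $t_v$ is an automorphism of the stalk of $\mathcal H$. For an edge $x$, apply the augmentation to $\partial t_x=t_x\partial$. This shows that the $t_v$ commute with transport along edges of $X$. They therefore define an automorphism $a$ of the coefficient system over $X$, and hence of $C(X;\mathcal H)$.

Let $j_x$ be the inclusion of cellular chains into singular chains. The map $t_x-j_xa$ vanishes in degree zero. We construct null-homotopies $h_x$ of it, compatible with faces, by induction on $\dim x$. Put $h_v=0$ for vertices. In general $h_x$ is already prescribed on proper faces. On the top cell, the morphism $t_x-j_xa-h_x\partial$ is killed by $\partial$, and we define $h_x$ by composing it with the contraction.

Let $\widetilde C(X;\mathcal H)$ be the unnormalized complex, and consider the natural maps
$$\widetilde C(X;\mathcal H)\xrightarrow{\ q\ }C(X;\mathcal H)\xrightarrow{\ p\ }C(B;\mathcal H).$$
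Pushing the $h_x$ forward to $B$ gives a homotopy $\mathbb E(\Theta)q\simeq paq$.

The map $q$ has the section $x\mapsto x\circ\prod_{j=1}^{\dim x}(1-\epsilon_j)$. This formula kills degenerate cubes and is the identity modulo them. It is a chain map because $(1-\epsilon)(d^+-d^-)=d^+-d^-$ for the two face inclusions $d^\pm:I^0\to I$.

Hence $\mathbb E(\Theta)\simeq pa$. The map $p$ is a homotopy equivalence by Lemmas 2 and 5. Lemma 1 finishes the proof. $\square$

### Proof of Theorem B

Both $X'$ and $X$ fill $B$. So $\mathfrak C'\subset\mathfrak C$ is a filtered equivalence, by (1) and Lemmas 1 and 2.

We recall $\overline\Xi$ from [H, §6.2]. Let $\phi_t$ be the flow of $\mathscr W$. For $(\sigma,g)\in X'$, put $\bar\sigma(t,u)=\phi_t(\sigma(u))$ on $[0,\infty)\times I^i$. Choose a fibrewise metric on $\bar\sigma^*Z$ that equals $g$ at $t=0$, and equals the metric defining $\mathscr V$ for $t\ge1$. Let $\rho$ be monotone, with $\rho(t)=t$ near $0$ and $\rho(t)=1$ for $t\ge1$. Consider $\xi$ plus the horizontal lift of
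$$\rho(t)\,\partial_t+(1-\rho(t))\,W.\tag{3}$$
The map $\overline\Xi$ counts its flow lines that start over $(0,0)$ and whose images in $Z$ converge to a zero of $\mathscr V$.

In view of Proposition D, we also allow the connection on $\bar\sigma^*Z$ to be changed over $\frac13<t<\frac23$. Hutchings's map is the case of no change. With this freedom, transverse choices always exist. Indeed, every flow line in question crosses this region over the open cube with $\dot t>0$. There, changing the connection gives arbitrary vertical perturbations. The base part of the linearization is onto because $\sigma$ is transverse.

We make the choices by induction on dimension, compatibly with faces and degeneracies. Hutchings's proof that $\overline\Xi$ is a filtered chain map is unaffected.

We now compute $\mathbb E(\overline\Xi)$. Let $c$ be a critical point of $f^B$ of index $i=\dim\sigma$. A trajectory of (3) from $(0,0)$ into $t>0$ is determined by the point $(1,z)$ that it passes through, and every interior point $z$ occurs. Its image in $B$ converges to $c$ exactly when $\sigma(z)\in W^s(c)$. There are finitely many such $z$, each with an intersection sign $\varepsilon(z)$.

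The image of such a trajectory is a path $\gamma_z$ from $\sigma(0)$ to $c$. It is homotopic to a path within $\sigma$ from the centre to $z$, followed by the flow line from $\sigma(z)$. Over this trajectory, in the parallel trivialization, the flow equation is a continuation equation. So the $(x,c)$ component of $\mathbb E(\overline\Xi)$ is
$$\sum_{z\in\sigma^{-1}W^s(c)}\varepsilon(z)\,\Phi_{\gamma_z},$$
where $\Phi_{\gamma_z}$ is a continuation map. By Lemma 4, $\Phi_{\gamma_z}$ is the transport of $\mathcal H$ along $\gamma_z$. Thus $\mathbb E(\overline\Xi)$ is the intersection map of the base,
$$C(X';\mathcal H)\to CM(f^B,g^B;\mathcal H).$$

We may assume that $B$ is connected. With $\mathbb Z[\pi_1B]$ in place of $\mathcal H$, this map is a homotopy equivalence of free $\mathbb Z[\pi_1B]$-complexes, by Lemmas 2, 4 and 5. Apply the additive functor $\mathcal H_b\otimes_{\mathbb Z[\pi_1B]}(-)$ from free modules to $\mathcal K$. It follows that $\mathbb E(\overline\Xi)$ is a homotopy equivalence, and Lemma 1 applies. $\square$

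The homotopies cannot be required to preserve filtration. Over $\mathbb Z$ with $\dim B>0$, the page $E^1(\mathscr C)$ is finitely generated and $E^1(\mathfrak C)$ is not.

## 7. Proof of Theorem C

### The bundles

Let $P^j=S^{j-1}\cup_4e^j$ be the mod $4$ Moore space, and put $K=\bigvee_{j=3}^6(P^j\vee P^j)$. Its reduced cellular complex $G$ is generated by elements $u_j(w)$ of degree $j$ and $v_j(w)$ of degree $j-1$. These are linear in $w\in\mathbb Z^2$, and $\partial u_j(w)=4v_j(w)$.

Given $2\times2$ integer matrices $D=(D_3,D_4,D_5)$, put $D_6=0$ and define a chain map $a_D:G\to G$ by
$$a_Dv_j(w)=2v_j(w),\qquad a_Du_j(w)=2u_j(w)+v_{j+1}(D_jw).$$
The space $K$ is a simply connected suspension. Adding multiples of the identity and of the maps $P^j\to S^j\to P^{j+1}$, we realize $1+a_D$ by a self-map of $K$. This map acts by $3$ on reduced homology, so it is a homotopy equivalence.

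Embed a polyhedral model of $K$ in $\mathbb R^{19}\subset\mathbb R^{20}$. Let $N$ be a smooth regular neighbourhood, symmetric under reflection in $\mathbb R^{19}$.

We use Wall's stable classification [W]. For a finite connected complex $K$ and $m\ge\max(2\dim K+1,6)$, the $m$-dimensional smooth thickenings of $K$ are classified by their stable tangent bundles, up to diffeomorphisms that commute up to homotopy with the maps from $K$.

Since $N$ is parallelizable and simply connected, our self-equivalence is realized by a diffeomorphism $\varphi_D$ of $N$. Composing with the reflection if necessary, we may assume that it preserves orientation.

Let $T_D$ be its mapping torus, and put $Z_D=\partial T_D$. This is a bundle over $S^1$ with fibre $F=\partial N$. With $e=\operatorname{diag}(1,0)$ and $e'=\operatorname{diag}(0,1)$, set
$$Z=Z_{(e,1,e)},\qquad Z'=Z_{(e,1,e')} .$$

Let $Q_D=G\oplus sG$ be the cone of $a_D$, so that $\partial(sc)=a_Dc-s\partial c$. Filter it by $F_0=G$ and $F_1=Q_D$. Apart from the cells coming from the base point, $(Q_D,G)$ is a chain model of $(T_D,N)$.

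### Proof of part 1

Over $S^1$ we have $E^2=E^\infty$. So it suffices to compare, for each $m$, the pairs consisting of $H_m(Z_D;A)$ and the image of $H_m(F;A)$.

The matrix $D_j$ occurs only in the differential of $Q_D$ from degree $j+1$ to degree $j$. Any three consecutive degrees therefore involve at most two consecutive matrices. For our two choices of $D$, these are either equal or simultaneously conjugate by the swap of the coordinates of $\mathbb Z^2$. Hence the two pairs $(Q_D,G)$ are isomorphic in any three consecutive degrees. For each $m$, the maps
$$H_m(N;A)\to H_m(T_D;A),\qquad H^m(T_D;A)\to H^m(N;A)\tag{4}$$
are thus isomorphic for the two choices of $D$, naturally in $A$.

The manifold $T_D$ is oriented of dimension $21$, and has the homotopy type of a $7$-complex. Lefschetz duality gives the following.

* For $m\le12$, we have $H_m(Z_D;A)\cong H_m(T_D;A)$ and $H_m(F;A)\cong H_m(N;A)$.
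* For $m\ge8$, we have $H_m(Z_D;A)\cong H_{m+1}(T_D,Z_D;A)\cong H^{20-m}(T_D;A)$. The image of $H_m(F;A)\cong H_{m+1}(N,F;A)$ corresponds to the kernel of restriction to $T_D\setminus N\simeq N$.

In each range the pair is determined by one of the maps (4). This proves part 1.

### Proof of part 2

In a filtered complex $C$, say that $y\in H_{j-1}(F_0)$ *leads to* $y'\in H_j(F_0)$ if there are $c\in H_j(F_1/F_0)$ and $z\in H_j(F_1)$ such that, in the long exact sequence of $(F_1,F_0)$,
$$c\mapsto2y,\qquad z\mapsto2c,\qquad y'\mapsto2z .$$
Consider the following property.

> **(P)** There are $y_j\in H_j(F_0)$ for $2\le j\le5$, each leading to the next, such that $y_5$ is nonzero in $H_5(C)$.

A filtered quasi-isomorphism carries (P) from its source to its target.

Filter the cone of $\varphi_{D\#}-1$ on $C(F)$ in two steps, as for $Q_D$. It maps to $C(Z_D)$ by the inclusion of the fibre and by $sc\mapsto I\times c$. On $\mathbb E$, this is the inclusion of the cellular chains of $S^1$ into its singular chains, with coefficients in $\mathcal H$. So it is a filtered equivalence by Lemma 1. Also $F\to N$ is a homology isomorphism through degree $12$. Hence $C(Z_D)$ has (P) if and only if $Q_D$ does.

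We compute in $Q_D$, for $3\le j\le5$. The groups $H_{j-1}(F_0)$ and $H_j(F_1/F_0)$ are copies of $(\mathbb Z/4)^2$, consisting of the classes $v_j(w)$ and $sv_j(w)$ respectively. The connecting map sends $sv_j(w)$ to $2v_j(w)$. The group $H_j(Q_D)$ is generated by the classes $v_{j+1}(w)$ and $z_j(w)=2sv_j(w)-u_j(w)$, with relations
$$2v_{j+1}(w)=0,\qquad 2z_j(w)=v_{j+1}(D_jw).$$

Take $y=v_j(w)$, $y'=v_{j+1}(w')$, $c=sv_j(w_1)$ and $z=z_j(w_2)+v_{j+1}(w_3)$. The three conditions become
$$w_1\equiv w,\qquad w_2\equiv w_1,\qquad w'\equiv D_jw_2\pmod2 .$$
So $v_j(w)$ leads to $v_{j+1}(w')$ exactly when $w'\equiv D_jw\pmod 2$. Therefore $Q_D$ has (P) exactly when $D_5D_4D_3\not\equiv0\pmod2$.

This product is $e$ for $Z$ and $0$ for $Z'$. So $C(Z)$ has (P) and $C(Z')$ does not, which proves part 2. The last assertion of Theorem C follows from Theorem A. $\square$
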